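\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fpt}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W[1]}}
\newcommand{\WP}{\mathrm{W[P]}}
\newcommand{\mincsp}{\textup{\textsc{MinCSP}}}
\newcommand{\odds}{\textup{\textsc{Odd Set}}}
\newcommand{\nearc}{\textup{\textsc{Nearest Codeword}}}
\newcommand{\mcc}{\textup{\textsc{Multicolored Clique}}}
\newcommand{\mcs}{\textup{\textsc{Monotone Circuit Satisfiability}}}
\newcommand{\even}{\mathrm{EVEN}^4}
\newcommand{\nae}{\mathrm{NAE}^3}
\newcommand{\problembox}[1]{\begin{center}\fbox{\parbox{0.94\textwidth}{#1}}\end{center}}

\title{A Short Proof of the Fixed-parameter Approximability\\ Dichotomy for Boolean MinCSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

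\begin{document}
\maketitle

\begin{abstract}
Bonnet, Egri, Lin, and Marx determined the finite Boolean constraint languages $\Gamma$ for which $\mincsp(\Gamma)$ has a constant-factor fixed-parameter approximation, assuming $\fpt\ne\Wone$. The difficult part of their dichotomy is the inapproximability of \odds, or equivalently \nearc. They derive it from a gap version of \textsc{Biclique} by way of linear dependent sets, color coding, and gap amplification.

We prove the dichotomy with one direct reduction from \mcc\ in place of that chain. The gap comes from two facts: a positive integer below $n$ has fewer than $k$ prime factors above $n^{1/k}$, and a nonzero polynomial has few roots. The reduction excludes every ratio $o(\sqrt{k})$ for \odds, which includes the polylogarithmic ratios of the original theorem.
\end{abstract}

\section{Introduction}

When a system of Boolean constraints has no solution, one can ask for an assignment that violates as few of them as possible. If all constraints come from a fixed finite set $\Gamma$ of relations, this is the problem $\mincsp(\Gamma)$. Schaefer~\cite{Schaefer} classified the languages for which cost zero can be recognized in polynomial time, and Khanna et al.~\cite{KSTW} classified the polynomial-time approximability of the optimum.

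A fixed-parameter (FP-) approximation is given a bound $k$ on the optimum and may use time $f(k)\cdot n^{O(1)}$. Two known algorithms give constant ratios in this model: the exact algorithm for \textsc{Almost 2-SAT}~\cite{RO}, and the polynomial-time approximation for IHS-B languages~\cite{KSTW}. Bonnet, Egri, Lin, and Marx~\cite{BELM} proved that these account for all nontrivial tractable cases. (Definitions are in Section~\ref{sec:prelim}.)

\begin{theorem}[\cite{BELM}]\label{thm:main}
Let $\Gamma$ be a finite Boolean constraint language.
\begin{enumerate}
\item If $\Gamma$ is $0$-valid, $1$-valid, bijunctive, or IHS-B, then $\mincsp(\Gamma)$ has a constant-factor FP-approximation.\footnote{The $0$-valid and $1$-valid languages always have optimum zero, so they must be listed. They are omitted from the statement in the introduction of~\cite{BELM}, but appear in its precise version in terms of co-clones.}
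\item For every other $\Gamma$, a constant-factor FP-approximation implies $\fpt=\Wone$. If in addition $\Gamma$ is not affine, then an FP-approximation of any ratio implies $\fpt=\WP$.
\end{enumerate}
\end{theorem}

Almost all of the work lies in the affine languages, whose hardness comes from \odds: find a smallest set of elements that meets each of some given sets an odd number of times. The solutions form a coset $x_0+C$ of a binary linear code, and the optimum is the distance from $x_0$ to $C$. Thus \odds\ is a form of \nearc. It is shown in~\cite{BELM} that no ratio $\log^{O(1)}k$ is achievable. Our contribution is a short proof of the following stronger statement.

\begin{theorem}\label{thm:odd}
Unless $\fpt=\Wone$, \odds\ has no FP-approximation of ratio $o(\sqrt{k})$.
\end{theorem}

The proof in~\cite{BELM}, also presented in~\cite{BBE}, starts from Lin's gap theorem for \textsc{Biclique}~\cite{Lin}. It passes to linear dependent sets over a large field, applies color coding, guesses classes of coefficients to reach $\F_2$, and amplifies the gap by a product construction. Li, Lin, and Liu~\cite{LLL} avoid \textsc{Biclique}. They create a gap of $3/2-\varepsilon$ from the exact decoding problem using codes of large collision number, and then amplify it to any constant. Recent deterministic reductions also give every constant factor for the related minimum distance problem. The one of Guruswami and Ren~\cite{GRmdp} starts from exact \nearc\ and uses Reed--Muller codes, while that of Hirahara et al.~\cite{HLLO} starts from the gap version. To our knowledge, no ratio beyond polylogarithmic has been stated for \odds\ under $\fpt\ne\Wone$. Our proof uses no earlier gap theorem, no color coding, and no amplification.

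The idea is as follows. To search for a $k$-clique, reduce the names of the vertices modulo $m$ primes of size about $n^{1/k}$. There are few enough $k$-tuples of residues to list them all. A linear system can therefore select a tuple for each prime and demand that every pair of its entries be witnessed by an edge. The edges of a clique serve as witnesses for all primes at once. Without a clique, on the order of $\sqrt{m/k}$ different edges are needed. It remains to make the system pay for the number of \emph{different} edges, however often each is used. For this we require the unknowns of each edge to form a Reed--Solomon codeword with $m$ redundant coordinates. An edge that is used even once then costs more than $m$, while an edge used once for every prime costs at most $2m$.

Several ingredients have earlier sources. Creating a gap by listing tuples of hash values follows Karthik, Laekhanukit, and Manurangsi~\cite{KLM} and Karthik and Livni-Navon~\cite{KN}, and is also the basis of~\cite{LLL}. Lemma~\ref{lem:cover} is a version of their argument, with the classical hashing modulo primes~\cite{FKS}. See~\cite{GLRZ} for the reading of such gaps as monotone formulas, and~\cite{GRsc} for a similar injectivity argument for \textsc{Set Cover}. Vandermonde matrices are already used in~\cite{BELM} to force a vertex that occurs to occur often, and the two devices in Lemma~\ref{lem:binary} are also there. The new step is to give each edge its own codeword. In~\cite{LLL}, a solution can select several tuples for one hash function and let them cancel, which limits the gap to a constant. Here cancellation does not help, because an edge is charged as soon as any of its unknowns is nonzero.

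The remaining steps of the classification follow~\cite{KSTW,BELM}, and we prove all the reductions they need. As in~\cite{BELM}, we quote Post's lattice, the two algorithms above, and Schaefer's NP-completeness result. A theorem of Marx~\cite{Marx} is needed only for the assertion about $\WP$.

Sections~\ref{sec:prelim} and~\ref{sec:post} fix notation and split Theorem~\ref{thm:main} into cases. Section~\ref{sec:easy} treats the tractable languages, and Section~\ref{sec:affine} reduces \odds\ to the affine ones. Section~\ref{sec:odd} proves Theorem~\ref{thm:odd} and can be read on its own. Section~\ref{sec:horn} treats the remaining hard languages.

\section{Preliminaries}\label{sec:prelim}

\textbf{Constraint languages.} A language $\Gamma$ is a finite set of Boolean relations. We take the relations to be nonempty, since a constraint with an empty relation is violated by every assignment. A constraint applies a relation to a tuple of variables, possibly with repetitions. The language is
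\begin{itemize}
\item \emph{$0$-valid} (\emph{$1$-valid}) if every relation contains the all-$0$ (all-$1$) tuple;
\item \emph{bijunctive} if every relation is a conjunction of clauses with at most two literals;
\item \emph{IHS-B+} if every relation is a conjunction of clauses $\bar x$, $x\to y$, and $x_1\vee\dots\vee x_r$, and \emph{IHS-B} if it is IHS-B+ either as it stands or after exchanging $0$ and $1$;
\item \emph{affine} if every relation is the solution set of a linear system over $\F_2$.
\end{itemize}
We write $\even$ for the relation $x_1\oplus x_2\oplus x_3\oplus x_4=0$, and $\nae$ for $\{0,1\}^3\setminus\{000,111\}$.

\problembox{$\mincsp^*(\Gamma)$\\
\emph{Input:} A multiset of constraints over $\Gamma$, some of them marked undeletable.\\
\emph{Solution:} An assignment that satisfies all undeletable constraints.\\
\emph{Cost:} The number of violated constraints.}

The problem $\mincsp(\Gamma)$ is the special case without undeletable constraints. Exchanging $0$ and $1$ in all relations does not affect either problem.

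\problembox{\odds\\
\emph{Input:} A family $\mathcal S$ of subsets of a finite set $U$.\\
\emph{Solution:} A set $X\subseteq U$ with $|X\cap S|$ odd for all $S\in\mathcal S$.\\
\emph{Cost:} $|X|$.}

\textbf{Approximation.} Let $\rho$ be a computable function with positive integer values. An \emph{FP-approximation of ratio $\rho$} receives an instance $I$ and an integer $k\ge0$, and runs in time $f(k)\cdot|I|^{O(1)}$ for a computable $f$. It either outputs a solution of cost at most $\rho(k)k$, or correctly reports that no solution has cost at most $k$. The \emph{weight} of a vector is its number of nonzero entries.

\section{Post's lattice and a gadget reduction}\label{sec:post}

A \emph{pp-definition} over $\Gamma$ is an existentially quantified conjunction of atoms, each of which is a constraint over $\Gamma$ or an equality. The relations that have such a definition form the \emph{co-clone} $\langle\Gamma\rangle$. We use the following consequence of Post's classification~\cite{Post}. The names and bases of the co-clones are from~\cite{BRSV}, and their descriptions by clauses are from~\cite{CKZ}.

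\begin{theorem}[\cite{Post,BRSV,CKZ}]\label{thm:post}
If $\Gamma$ is not $0$-valid, $1$-valid, bijunctive, or IHS-B, then one of the following holds.
\begin{enumerate}
\item[(a)] $\langle\Gamma\rangle$ is $\mathrm{IL}_2$ or $\mathrm{IL}_3$. Then $\Gamma$ is affine, and $\langle\Gamma\rangle$ contains $\even$ and $\ne$.
\item[(b)] $\langle\Gamma\rangle$ is $\mathrm{IV}_2$ or $\mathrm{IE}_2$. Then, up to exchanging $0$ and $1$, it contains $x\vee y\vee\bar z$, $x$, and $\bar x$.
\item[(c)] $\langle\Gamma\rangle$ is $\mathrm{IN}_2$ or the set of all relations. Then it contains $\nae$.
\end{enumerate}
\end{theorem}

Equality atoms are harmless in these cases.

\begin{lemma}\label{lem:equality}
In cases (a)--(c), every relation of $\langle\Gamma\rangle$ has a pp-definition without equality.
\end{lemma}
\begin{proof}
The co-clone contains $x\ne y$, which is $\nae(x,y,y)$, or $x\to y$, which is $y\vee y\vee\bar x$. Remove the equalities from a definition of this binary relation by merging variables. The two free variables are never merged, because the relation contains $(0,1)$. Now $x=y$ can be written as $\exists z\,(x\ne z\wedge z\ne y)$ or as $(x\to y)\wedge(y\to x)$, and this can be substituted into any pp-definition.
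\end{proof}

\begin{lemma}\label{lem:gadget}
Suppose that every relation of a language $\Delta$ has a pp-definition over $\Gamma$ without equality, using at most $c$ atoms, where $c\ge1$. An FP-approximation of ratio $\rho(k)$ for $\mincsp(\Gamma)$ gives one of ratio $c\rho(ck)$ for $\mincsp^*(\Delta)$.
\end{lemma}
\begin{proof}
Given $(I,k)$, let $L=\rho(ck)ck$. Replace each undeletable constraint by $L+1$ copies. Then replace every constraint by the atoms of its definition, on fresh quantified variables. Call the result $I'$.

A solution of $I$ of cost at most $k$ extends to an assignment of $I'$ of cost at most $ck$, since all atoms of a satisfied constraint can be satisfied. Conversely, every violated constraint has a violated atom. So an assignment of $I'$ of cost at most $L$ violates no undeletable constraint of $I$ and at most $L$ others. It suffices to run the given algorithm on $(I',ck)$.
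\end{proof}

The first part of Theorem~\ref{thm:main} is Lemma~\ref{lem:easy}. By Theorem~\ref{thm:post}, the second part follows from Corollary~\ref{cor:affine} in case (a), Lemma~\ref{lem:horn} in case (b), and Lemma~\ref{lem:nae} in case (c).

\section{CSPs with constant-factor FP-approximations}\label{sec:easy}

\begin{theorem}\label{thm:algorithms}
\begin{enumerate}
\item \textup{\cite{RO}} $\mincsp(\{x\vee y,\ x\vee\bar y,\ \bar x\vee\bar y\})$ has an FP-approximation of ratio~$1$.
\item \textup{\cite{KSTW}, \cite[Lemma~7.29]{CKS}} For each $r$, $\mincsp(\{\bar x,\ x\to y,\ x_1\vee\dots\vee x_r\})$ has a polynomial-time $(r+1)$-approximation.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:easy}
If $\Gamma$ is $0$-valid, $1$-valid, bijunctive, or IHS-B, then $\mincsp(\Gamma)$ has a constant-factor FP-approximation.
\end{lemma}
\begin{proof}
In the first two cases a constant assignment has cost zero. In the other two, after exchanging $0$ and $1$ if necessary, the relations of $\Gamma$ are conjunctions of constraints over one of the languages in Theorem~\ref{thm:algorithms}. (Short clauses are padded by repeating a literal.) Apply Lemma~\ref{lem:gadget}.
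\end{proof}

\section{From Odd Set to affine CSPs}\label{sec:affine}

\begin{lemma}\label{lem:affine}
An FP-approximation for $\mincsp^*(\{\even,\ne,=\})$ gives one of the same ratio for \odds.
\end{lemma}
\begin{proof}
Introduce a reference variable $o$. For each $u\in U$, introduce a variable $x_u$ and the deletable constraint $x_u=o$. For each $S=\{u_1,\dots,u_r\}\in\mathcal S$, take fresh variables $s_1,\dots,s_r$, let $s_0$ stand for $o$, and add the undeletable constraints
\[
\even(s_{i-1},s_i,x_{u_i},o)\quad(1\le i\le r),\qquad s_r\ne o.
\]
Fix values of $o$ and of the $x_u$, and put $X=\{u:x_u\ne o\}$. The $\even$ constraints say exactly that $s_i\oplus o$ is the parity of $|X\cap\{u_1,\dots,u_i\}|$. Hence the undeletable constraints can be satisfied if and only if $X$ is a solution of \odds, and the cost is then $|X|$.
\end{proof}

Combining Lemmas~\ref{lem:equality}, \ref{lem:gadget}, and~\ref{lem:affine} with Theorem~\ref{thm:odd}, which is proved next, settles case (a).

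\begin{corollary}\label{cor:affine}
In case (a), $\mincsp(\Gamma)$ has no FP-approximation of ratio $o(\sqrt k)$, and in particular none of constant ratio, unless $\fpt=\Wone$.
\end{corollary}

\section{Hardness of Odd Set}\label{sec:odd}

We start from the following standard $\Wone$-hard problem~\cite{Cygan}.

\problembox{\mcc\\
\emph{Input:} A $k$-partite graph $G$ on the vertices $1,\dots,n$, with parts $V_1,\dots,V_k$.\\
\emph{Parameter:} $k\ge2$.\\
\emph{Question:} Does $G$ have a clique with one vertex in each part?}

Let $E$ be the edge set of $G$, and let $E_{ij}$ be the set of edges between $V_i$ and $V_j$.

\subsection{A gap for covering residues}\label{sec:cover}

Fix an integer $t\ge1$ and put $m=2kt^2$. Let $P$ consist of the $m$ smallest primes greater than $n^{1/k}$. A \emph{label} of a prime $p\in P$ is a tuple
\[
\lambda=(p;y_1,\dots,y_k),\qquad y_1,\dots,y_k\in\mathbb Z_p.
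\]
Let $\Lambda_p$ be the set of labels of $p$, let $\Lambda$ be the set of all labels, and put $N=|\Lambda|$. By Bertrand's postulate, every $p\in P$ is at most $2^mn^{1/k}$, so $N\le m2^{mk}n$.

An edge $uv$ with $u\in V_i$ and $v\in V_j$ \emph{fits} $\lambda$ if $u\equiv y_i$ and $v\equiv y_j\pmod p$. A set $T\subseteq E$ is a \emph{cover} if every $p\in P$ has a label $\lambda$ such that, for all $i<j$, some edge of $T\cap E_{ij}$ fits $\lambda$. For example, the edges of a clique $v_1\in V_1,\dots,v_k\in V_k$ form a cover, since they all fit the labels
\[
\lambda_p=(p;\ v_1\bmod p,\ \dots,\ v_k\bmod p),\qquad p\in P.
\]

\begin{lemma}\label{lem:cover}
If there is a cover with at most $t$ edges, then $G$ has a $k$-clique.
\end{lemma}
\begin{proof}
Such a cover $T$ has at most $2t$ endpoints, which form fewer than $2t^2$ pairs. The difference of two distinct vertices is a positive integer below $n$, so fewer than $k$ primes of $P$ divide it. As $|P|=2kt^2$, there is a $p\in P$ modulo which all endpoints of $T$ are distinct.

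Take a label $(p;y_1,\dots,y_k)$ as in the definition of a cover, and for each $i<j$ an edge of $T\cap E_{ij}$ that fits it. All endpoints of these edges in $V_i$ are congruent to $y_i$, so they are the same vertex $v_i$. Thus $v_1,\dots,v_k$ is a clique.
\end{proof}

\subsection{From Multicolored Clique to linear systems}

\begin{theorem}\label{thm:system}
Given $G$, $k$, and $t$, let $m=2kt^2$. In time $f(k,t)\cdot n^{O(1)}$, for a computable $f$, one can list a finite field $\F$ of characteristic $2$ and construct a linear system over $\F$ with nonzero right-hand side such that:
\begin{itemize}
\item (yes) if $G$ has a $k$-clique, then some solution has weight at most $mk^2$;
\item (no) otherwise, every solution has weight greater than $mt$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Construction.} Let $\F$ be the smallest field of characteristic $2$ with at least $N+m$ elements. It has fewer than $2(N+m)$ elements and can be found by exhaustive search. Identify $\Lambda$ with a subset of $\F$, and let $M$ be a set of $m$ further elements. A \emph{codeword} is the vector of values on $\Lambda\cup M$ of a polynomial over $\F$ of degree less than $N$. Codewords have two properties.
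\begin{itemize}
\item[(C1)] Every vector in $\F^\Lambda$ extends to a codeword, by interpolation.
\item[(C2)] A nonzero codeword has fewer than $N$ zeros, and hence weight greater than $m$.
\end{itemize}
The unknowns are a vector $w\in\F^\Lambda$ and one vector $x_e\in\F^{\Lambda\cup M}$ for each edge $e$. The system is
\begin{align}
\sum_{\lambda\in\Lambda_p}w(\lambda)&=1 &&\text{for all }p\in P,\label{eq:select}\\
\sum_{e\in E_{ij}\,:\,e\text{ fits }\lambda}x_e(\lambda)&=w(\lambda) &&\text{for all }\lambda\in\Lambda\text{ and }i<j,\label{eq:witness}\\
x_e\text{ is a }&\text{codeword} &&\text{for all }e\in E.\label{eq:code}
\end{align}
The codewords form a subspace, so Gaussian elimination turns \eqref{eq:code} into homogeneous linear equations. The construction takes time polynomial in $n+N+m$.

\textbf{(yes) case.} Take a $k$-clique, and let $w$ be the indicator vector of its $m$ labels $\lambda_p$. By (C1), $w$ extends to a codeword $x$, whose weight is at most $m+|M|=2m$. Set $x_e=x$ for the edges of the clique and $x_e=0$ for all other edges. Conditions \eqref{eq:select} and \eqref{eq:code} hold. In \eqref{eq:witness}, both sides are $1$ if $\lambda$ is one of the $\lambda_p$, and all terms are $0$ otherwise. The total weight is at most $m+2m\binom k2\le mk^2$.

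\textbf{(no) case.} Take any solution and let $T=\{e:x_e\ne0\}$. By \eqref{eq:select}, each $p\in P$ has a label $\lambda$ with $w(\lambda)\ne0$. By \eqref{eq:witness}, for all $i<j$ some edge $e\in E_{ij}$ fits $\lambda$ and has $x_e(\lambda)\ne0$. So $T$ is a cover, and Lemma~\ref{lem:cover} gives $|T|>t$. By (C2), each edge of $T$ contributes more than $m$ to the weight.
\end{proof}

\subsection{From linear systems to Odd Set}

\begin{lemma}\label{lem:binary}
Let $Az=b$ be a linear system with $b\ne0$ over a finite field $\F$ of characteristic $2$. In time polynomial in $|\F|$ and the size of the system, one can construct an \odds\ instance such that, for every $s$, it has a solution of size at most $s$ if and only if the system has one of weight at most $s$.
\end{lemma}
\begin{proof}
Let $U$ consist of the pairs $(j,c)$, where $j$ indexes a column $A_j$ of $A$ and $c\in\F$. A set $X\subseteq U$ defines a vector $z$ by $z_j=\sum_{(j,c)\in X}c$. This vector has weight at most $|X|$, and every vector arises from a set whose size equals its weight. The condition $Az=b$ reads
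\[
\sum_{(j,c)\in X}cA_j=b.
\]
Written in a basis of $\F$ over $\F_2$, this is a list of conditions, each prescribing the parity of $|X\cap S|$ for some $S\subseteq U$. Since $b\ne0$, some set $S_0$ is prescribed odd. Replace each condition ``$|X\cap S|$ is even'' by ``$|X\cap(S\mathbin{\triangle}S_0)|$ is odd''. Given the condition on $S_0$, the two are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Suppose that \odds\ has an FP-approximation of ratio $\rho(K)=o(\sqrt K)$, and let $(G,k)$ be an instance of \mcc. For fixed $k$ we have $\rho(2k^3t^2)=o(t)$. So by trying $t=1,2,\dots$ we find a $t$, depending only on $k$, with
\[
k^2\rho(2k^3t^2)\le t.
\]
Apply Theorem~\ref{thm:system} and Lemma~\ref{lem:binary}, and run the approximation with parameter $K=mk^2=2k^3t^2$. If $G$ has a $k$-clique, it must return a solution of size at most $\rho(K)K\le mt$. If not, no such solution exists. This decides \mcc\ in fixed-parameter time.
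\end{proof}

\section{Hardness of Horn, dual-Horn, and not-all-equal constraints}\label{sec:horn}

In \mcs, the input is a circuit made of input nodes, the constant $0$, and AND and OR gates of fan-in two. The task is to find a satisfying input of minimum weight.

\begin{theorem}\label{thm:circuit}
\mcs\ has
\begin{enumerate}
\item no constant-factor FP-approximation, unless $\fpt=\Wone$;
\item \textup{\cite{Marx}} no FP-approximation of any ratio, unless $\fpt=\WP$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of the first statement]
In the notation of Section~\ref{sec:cover}, a set $T$ is a cover exactly when
\[
\bigwedge_{p\in P}\ \bigvee_{\lambda\in\Lambda_p}\ \bigwedge_{i<j}\ \bigvee_{e\in E_{ij}\,:\,e\text{ fits }\lambda}[e\in T].
\]
This is a monotone circuit of size $f(k,t)\cdot n^{O(1)}$. Its optimum is at most $\binom k2$ if $G$ has a $k$-clique. Otherwise, by Lemma~\ref{lem:cover}, it has no satisfying input of weight at most $t$. To exclude ratio $r$, take $t=r\binom k2$.
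\end{proof}

\begin{lemma}\label{lem:horn}
In case (b), $\mincsp(\Gamma)$ has no constant-factor FP-approximation unless $\fpt=\Wone$, and no FP-approximation of any ratio unless $\fpt=\WP$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:equality} and~\ref{lem:gadget} and Theorem~\ref{thm:circuit}, it suffices to reduce \mcs\ to $\mincsp^*(\{x\vee y\vee\bar z,\ x\to y,\ x,\ \bar x\})$ without changing costs. Take one variable for each node. The undeletable constraints are $g\to a$ and $g\to b$ for a gate $g=a\wedge b$, the clause $a\vee b\vee\bar g$ for a gate $g=a\vee b$, the clause $\bar g$ for a constant node $g$, and the clause $g$ for the output node $g$. Each input node $x$ receives the deletable constraint $\bar x$.

Evaluating the circuit on a satisfying input gives a solution whose cost is the weight of that input. Conversely, take any solution and evaluate the circuit on the values of its input variables. By induction along the circuit, every node whose variable is $1$ evaluates to $1$. So this input is satisfying, and its weight is the cost of the solution.
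\end{proof}

\begin{lemma}\label{lem:nae}
In case (c), an FP-approximation of any ratio for $\mincsp(\Gamma)$ implies $\mathrm P=\mathrm{NP}$, and hence $\fpt=\Wone=\WP$.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:equality} and~\ref{lem:gadget} give an FP-approximation for $\mincsp(\{\nae\})$. With $k=0$, it decides in polynomial time whether a set of $\nae$ constraints is satisfiable. That problem is NP-complete~\cite{Schaefer}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}\small

\bibitem{BBE} A.~Bhattacharyya, \'E.~Bonnet, L.~Egri, S.~Ghoshal, Karthik C.~S., B.~Lin, P.~Manurangsi, and D.~Marx. Parameterized intractability of Even Set and Shortest Vector Problem. \emph{J. ACM} 68(3), 2021.

\bibitem{BRSV} E.~B\"ohler, S.~Reith, H.~Schnoor, and H.~Vollmer. Bases for Boolean co-clones. \emph{Inf. Process. Lett.} 96(2), 2005.

\bibitem{BELM} \'E.~Bonnet, L.~Egri, B.~Lin, and D.~Marx. Fixed-parameter approximability of Boolean MinCSPs. arXiv:1601.04935. An earlier version by Bonnet, Egri, and Marx appeared in ESA 2016.

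\bibitem{CKS} N.~Creignou, S.~Khanna, and M.~Sudan. \emph{Complexity Classifications of Boolean Constraint Satisfaction Problems}. SIAM, 2001.

\bibitem{CKZ} N.~Creignou, P.~Kolaitis, and B.~Zanuttini. Structure identification of Boolean relations and plain bases for co-clones. \emph{J. Comput. Syst. Sci.} 74(7), 2008.

\bibitem{Cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM} 31(3), 1984.

\bibitem{GLRZ} V.~Guruswami, B.~Lin, X.~Ren, and X.~Zheng. On the approximability of parameterized Minimum Monotone Satisfying Assignment. arXiv:2607.06852, 2026.

\bibitem{GRsc} V.~Guruswami and X.~Ren. Almost optimal FPT inapproximability for $k$-SetCover. arXiv:2609.19685, 2026.

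\bibitem{GRmdp} V.~Guruswami and X.~Ren. ECCC report on the parameterized minimum distance problem, 2026. Cited as described in~\cite[Section~1]{HLLO}.

\bibitem{HLLO} S.~Hirahara, B.~Lin, Y.~Liu, and K.~Ogitsuka. Deterministic parameterized inapproximability of the Shortest Vector and Minimum Distance Problems. arXiv:2611.26273, 2026.

\bibitem{KLM} Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi. On the parameterized complexity of approximating Dominating Set. \emph{J. ACM} 66(5), 2019.

\bibitem{KN} Karthik C.~S. and I.~Livni-Navon. On hardness of approximation of parameterized Set Cover and Label Cover: Threshold graphs from error correcting codes. SOSA 2021. arXiv:2009.02778.

\bibitem{KSTW} S.~Khanna, M.~Sudan, L.~Trevisan, and D.~P. Williamson. The approximability of constraint satisfaction problems. \emph{SIAM J. Comput.} 30(6), 2001.

\bibitem{LLL} S.~Li, B.~Lin, and Y.~Liu. Improved lower bounds for approximating parameterized Nearest Codeword and related problems under ETH. ICALP 2024. arXiv:2402.09825.

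\bibitem{Lin} B.~Lin. The parameterized complexity of the $k$-Biclique problem. \emph{J. ACM} 65(5), 2018.

\bibitem{Marx} D.~Marx. Completely inapproximable monotone and antimonotone parameterized problems. \emph{J. Comput. Syst. Sci.} 79(1), 2013.

\bibitem{Post} E.~L. Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Princeton University Press, 1941.

\bibitem{RO} I.~Razgon and B.~O'Sullivan. Almost 2-SAT is fixed-parameter tractable. \emph{J. Comput. Syst. Sci.} 75(8), 2009.

\bibitem{Schaefer} T.~J. Schaefer. The complexity of satisfiability problems. STOC 1978.

\end{thebibliography}
\end{document}
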